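\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ol}{\overline}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Minimal primes of Chinese algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Jaszu\'nska and Okni\'nski that
describes the minimal prime ideals of the algebra $K[M]$ of the Chinese monoid
$M$, for every rank $n$ and every field $K$. These ideals are the kernels of
explicit homomorphisms, one for each maximal chain of nested arcs on $n$ points.
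The argument takes place inside a prime image of $K[M]$. It uses only the
defining relations of $M$ and needs no normal form for $M$ or its quotients.
The known results on the radical, on the number of minimal primes and on the
representation of $M$ by bicyclic monoids are also recovered.
\end{abstract}

\maketitle

\noindent{\footnotesize Mathematics Subject Classification:
16S36, 16N60, 16S15, 20M25}

\tableofcontents

\section*{Introduction}

The Chinese monoid of rank $n$ is the monoid $M$ with generators
$a_1,\ldots,a_n$ and defining relations
\begin{equation}\label{rel}
a_ja_ia_k=a_ja_ka_i=a_ka_ja_i \qquad (i\le k\le j).
\end{equation}
It arose in the work of Duchamp and Krob \cite{DK} on monoids that grow like the
plactic monoid, and its combinatorics was developed in \cite{CEKNH}. Its monoid
algebra $K[M]$ over a field $K$ is known as the Chinese algebra.

Jaszu\'nska and Okni\'nski \cite{JO} determined the minimal prime ideals of
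$K[M]$. They defined a finite tree $D$ of diagrams and a congruence $\rho(d)$ on
$M$ for each diagram $d$. Their main theorem says that the congruences of the
leaves of $D$ yield all the minimal primes, each exactly once. Later, Ced\'o and
Okni\'nski \cite{CO} found generators of these ideals and showed that the
radical is nilpotent. Kubat and Okni\'nski \cite{KO} used the theorem to
classify the irreducible representations of $M$ over an uncountable
algebraically closed field. One of its consequences, the fact that $M$ satisfies
the identities of the bicyclic monoid, was given a simpler proof by Izhakian and
Merlet \cite{IM}. For the theorem itself we know of no proof other than the
original one.

That proof descends through a tower of quotients of $M$, splitting off a factor
$\N$ or a bicyclic factor at each level. To split off a bicyclic factor one
inverts a central element $a_sa_{s-1}$, whose regularity is deduced from the
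uniqueness of a new normal form. A five-part induction then builds the tower,
and two case analyses show that every prime lies over a leaf and that different
leaves give incomparable ideals.

We keep two ideas of \cite{JO}. The first is to obtain relations in a prime
image from annihilators of commutators \cite[Theorems 1.1.1 and 1.1.4]{JO}. The
second is the change of generators that separates a bicyclic factor
\cite[Lemma 1.2.7]{JO}. No result of \cite{JO} is assumed. The simplification
comes from three changes. First, the induction runs inside a single prime
algebra, where nonzero central elements are automatically regular. Second, each
step uses an innermost noncommuting pair of generators, adjacent or not, so
there is only one kind of step. Third, the leaves of $D$ are recognized as the
maximal chains of a poset of arcs, and each arc is detected by one element of
degree four.

Throughout, $K$ is an arbitrary field and $n\ge3$, as in \cite{JO}. Algebras
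have a unity, $0\in\N$, and $[x,y]=xy-yx$. For a congruence $\rho$ on $M$, the
ideal $\I_\rho$ is the linear span of the elements $v-w$ with $(v,w)\in\rho$.
The number of occurrences of $a_i$ in $w\in M$ is well defined by (\ref{rel}).
It is denoted by $\deg_i w$, and $\deg w=(\deg_1w,\ldots,\deg_nw)$. We write
$B=\langle p,q\colon qp=1\rangle$ for the bicyclic monoid. Each of its elements
has a unique form $p^\mu q^\nu$ with $\mu,\nu\in\N$.

Section~\ref{s1} contains the core of the argument. There we show that, in a
prime algebra, generators satisfying (\ref{rel}) are central multiples of
products of commuting bicyclic generators (Theorem~\ref{form}). In
Section~\ref{s2} we recall the definitions of $D$ and $\rho(d)$, translate them
into chains of arcs, and deduce the main theorem (Theorem~\ref{main}).
Section~\ref{s3}, which is not needed for that proof, gives quick derivations of
the principal applications in \cite{JO}.

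\section{Prime algebras satisfying the Chinese relations}\label{s1}

In this section $R$ is a prime ring whose center is a field $F$. We assume that
$R$ is generated as an $F$-algebra by elements $x_1,\ldots,x_n$ satisfying
(\ref{rel}). The relations will be used in the form
\begin{equation}\label{comm}
x_j[x_k,x_i]=0,\qquad [x_j,x_k]x_i=0,\qquad [x_jx_i,x_k]=0
\qquad (i\le k\le j).
\end{equation}
In Part~\ref{p11} we find two generators whose product is a nonzero scalar. In
Part~\ref{p12} this step is iterated.

\subsection{An innermost noncommuting pair}\label{p11}

Suppose that $R$ is not commutative. Let $r$ be the least index for which
$x_1,\ldots,x_r$ do not all commute, and let $l<r$ be the greatest index with
$[x_r,x_l]\neq0$. Put $f=[x_r,x_l]$. By this choice,
\begin{equation}\label{choice}
x_1,\ldots,x_{r-1}\text{ commute},\qquad x_{l+1},\ldots,x_r\text{ commute}.
\end{equation}
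From (\ref{comm}) and (\ref{choice}) we get
\begin{equation}\label{f}
fx_i=0\ \ (i\le l),\qquad x_kf=fx_k\ \ (l<k<r),\qquad x_jf=0\ \ (j\ge r).
\end{equation}
All further relations come from the following test.

\begin{lem}\label{test}
If $g\in R$ satisfies $gf=0$ and $gx_i=0$ for all $i\le l$, then $g=0$.
\end{lem}

\begin{proof}
Consider the right ideal $V=\sum_u ufR$, where $u$ runs over the monomials in
$x_1,\ldots,x_l$, including the empty one. Then $0\neq f\in V$ and $gV=0$. As
$R$ is prime, it is enough to show that $V$ is also a left ideal, that is,
$x_juf\in V$ for all $j$ and $u$.

This is clear for $j\le l$. For $l<j<r$ we have $x_juf=ufx_j$ by (\ref{choice})
and (\ref{f}). Let $j\ge r$. If $u$ is empty, then $x_juf=0$. Otherwise, since
the letters of $u$ commute, we can write $u=x_iu'$, where $i$ is the least index
occurring in $u$. By (\ref{comm}), $x_jx_i$ commutes with $x_i,\ldots,x_j$, and
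hence with $u'$ and $f$. Thus $x_juf=u'fx_jx_i\in V$.
\end{proof}

\begin{prop}\label{pair}
The elements $x_{l+1},\ldots,x_n$ commute, and $z=x_rx_l$ is a nonzero element
of $F$.
\end{prop}

\begin{proof}
By (\ref{choice}), for the first assertion it suffices to consider
$g=[x_j,x_k]$ with $l<k<j$ and $j>r$. We have $gx_i=0$ for $i\le l$ by
(\ref{comm}). By (\ref{f}), $x_jf=0$ and $x_kf$ is either $0$ or $fx_k$, so
$gf=0$. Lemma~\ref{test} gives $g=0$.

By (\ref{comm}), $z$ commutes with $x_l,\ldots,x_r$, and so with $f$. For $j>r$
let $g=[x_j,z]$. Since $x_j$ and $x_r$ commute, $g=x_r[x_j,x_l]$, whence
$gx_i=0$ for $i\le l$ by (\ref{comm}). Also $gf=x_jfz-zx_jf=0$. By
Lemma~\ref{test}, $z$ commutes with $x_j$.

The generators $x_i$ with $i<l$ are handled by symmetry. The reversed sequence
$x_n,\ldots,x_1$ satisfies (\ref{rel}) in the opposite algebra
$R^{\mathrm{op}}$. We now know that $x_n,\ldots,x_{l+1}$ commute and that $x_l$
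commutes with $x_{l+1},\ldots,x_{r-1}$. So the pair selected for the reversed
sequence consists of $x_r$ and $x_l$ with their roles exchanged, and the
corresponding product in $R^{\mathrm{op}}$ is again $z$. The preceding
paragraph, applied to $R^{\mathrm{op}}$, shows that $z$ commutes with $x_i$ for
$i<l$. Hence $z\in F$.

Finally, $f\ne0$ and $fx_i=0$ for $i\le l$, so $f^2\neq0$ by Lemma~\ref{test}.
As $f^2=fx_rx_l-fx_lx_r=fz$, we conclude that $z\neq0$.
\end{proof}

\subsection{The form of the generators}\label{p12}

\begin{df}
An \emph{arc} is a pair $(l,r)$ of integers with $1\le l<r\le n$. We write
$(l,r)\prec(l',r')$ if $l'<l$ and $r<r'$. A \emph{chain} is a set of arcs,
possibly empty, that is totally ordered by $\prec$. For an arc $\alpha=(l,r)$,
define a homomorphism $\beta_\alpha\colon M\to B$ by
\[
\beta_\alpha(a_i)=
\begin{cases}
p&\text{if } i\le l,\\
1&\text{if } l<i<r,\\
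q&\text{if } i\ge r.
\end{cases}
\]
For a chain $C$, let $\beta_C=(\beta_\alpha)_{\alpha\in C}\colon M\to B^C$.
\end{df}

To see that $\beta_\alpha$ respects (\ref{rel}), let $i\le k\le j$. The images
of $a_i,a_k,a_j$ commute unless $a_i\mapsto p$ and $a_j\mapsto q$. In that case
all three words in (\ref{rel}) have the same image as $a_k$, because $qbp=b$ for
$b\in\{p,1,q\}$. Since $p^\mu q^\nu\mapsto\mu-\nu$ is a homomorphism $B\to\Z$,
we also have
\begin{equation}\label{index}
\beta_{(l,r)}(w)=p^\mu q^\nu\quad\Longrightarrow\quad
\mu-\nu=\sum_{i\le l}\deg_iw-\sum_{j\ge r}\deg_jw .
\end{equation}

\begin{thm}\label{form}
Let $E$ be the set of arcs $(i,j)$ with $[x_j,x_i]\neq0$. There exist a chain
$C\subseteq E$, a monoid homomorphism $\theta\colon B^C\to(R,\cdot)$ and scalars
$c_1,\ldots,c_n\in F$ such that
\[
x_i=c_i\,\theta(\beta_C(a_i))\qquad\text{for } i=1,\ldots,n.
\]
\end{thm}

\begin{proof}
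We use induction on $|E|$. If $E$ is empty, then $R=F$ and we take
$C=\emptyset$ and $c_i=x_i$. Otherwise let $\alpha=(l,r)$ and $z$ be as in
Part~\ref{p11}. The elements $\ol p=z^{-1}x_l$ and $\ol q=x_r$ satisfy
$\ol q\,\ol p=1$, so they define a homomorphism $b\mapsto\ol b$ from $B$ to
$(R,\cdot)$. Put
\[
y_i=\ol q\,x_i\ \ (i\le l),\qquad y_i=x_i\ \ (l<i<r),\qquad
y_i=x_i\,\ol p\ \ (i\ge r).
\]
Every $y_i$ commutes with $\ol p$ and $\ol q$. This follows from (\ref{choice})
if $l<i<r$, and from the last relation in (\ref{comm}) otherwise. For $i\le l$,
the element $x_i$ commutes with $\ol p$ by (\ref{choice}), so $y_i\ol p=x_i$.
For $i\ge r$, it commutes with $\ol q$ by Proposition~\ref{pair}, so
$\ol qy_i=x_i$. Thus
\begin{equation}\label{split}
x_i=y_i\,\ol{\beta_\alpha(a_i)}\qquad\text{for all } i.
\end{equation}

We claim that if a word $v$ is a rearrangement of a word $u$ and $u(x)=v(x)$,
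then $u(y)=v(y)$. Indeed, (\ref{split}) and (\ref{index}) give
\[
u(y)\,\ol p^{\,\mu}\,\ol q^{\,\nu}=v(y)\,\ol p^{\,\mu'}\,\ol q^{\,\nu'}
\qquad\text{with } \mu-\mu'=\nu-\nu',
\]
and we may assume that this common difference $h$ is nonnegative. Multiplying by
$\ol q^{\,\mu}$ on the left and by $\ol p^{\,\nu}$ on the right, we get
$u(y)=v(y)\,\ol q^{\,h}\,\ol p^{\,h}=v(y)$.

By the claim, $y_1,\ldots,y_n$ satisfy (\ref{rel}), and the set $E'$ of arcs
$(i,j)$ with $[y_j,y_i]\ne0$ is contained in $E$. By (\ref{choice}) and
Proposition~\ref{pair}, every $(i,j)\in E$ has $i\le l$ and $j\ge r$. Since
$y_l=z$ and $y_r=1$ are scalars, it follows that $\alpha\prec\alpha'$ for all
$\alpha'\in E'$. In particular $|E'|<|E|$.

Let $R'$ be the $F$-subalgebra generated by the $y_i$. The elements $\ol b$
centralize $R'$, and $R=\sum_{b\in B}R'\,\ol b$ by (\ref{split}). So for
$g,g'\in R'$ the equality $gR'g'=0$ implies $gRg'=0$, and every central element
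of $R'$ is central in $R$. Hence $R'$ is prime with center $F$. By induction,
$y_i=c_i\,\theta'(\beta_{C'}(a_i))$ for a chain $C'\subseteq E'$, a homomorphism
$\theta'\colon B^{C'}\to(R',\cdot)$ and some $c_i\in F$. By (\ref{split}), the
chain $C=C'\cup\{\alpha\}$ and the homomorphism
$\theta(b',b)=\theta'(b')\,\ol b$ have the required property.
\end{proof}

\section{Minimal prime ideals of the Chinese algebra}\label{s2}

Part~\ref{p21} only translates the definitions of \cite{JO} into the language of
chains. In Part~\ref{p22} we show that each chain determines a prime ideal and
we find the inclusions between these ideals. The main theorem follows in
Part~\ref{p23}.

\subsection{Diagrams and chains of arcs}\label{p21}

\begin{df}[{\cite[Definition 2.1.2]{JO}}]
A \emph{diagram} is drawn on the points $1,\ldots,n$ in steps. Each step uses
either one point, called a \emph{dot}, or the two ends of an arc. The first step
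is a dot or an arc $(s-1,s)$. Suppose that the points used so far form the
interval $[u,v]$. If $u=1$ or $v=n$, the process stops and the diagram is a
\emph{leaf}. Otherwise the next step is the arc $(u-1,v+1)$, the dot $u-1$ or
the dot $v+1$. There are three restrictions: $1$ and $n$ are never dots, an
initial dot must be followed by an arc, and dots drawn in consecutive steps lie
on the same side. The diagrams form a tree $D$, whose root is the empty diagram
and whose edges are the steps.
\end{df}

The arcs of a diagram $d$ form a chain, which we denote by $C(d)$.

\begin{lem}\label{leaves}
The map $d\mapsto C(d)$ is a bijection from the set of leaves of $D$ onto the
set of maximal chains.
\end{lem}

\begin{proof}
A chain $(l_1,r_1)\prec\cdots\prec(l_m,r_m)$ is maximal when no arc can be
inserted before its first term, between two consecutive terms, or after its last
term. These three conditions read
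\[
r_1-l_1\le2;\qquad l_{k+1}=l_k-1\text{ or }r_{k+1}=r_k+1\ \ (k<m);\qquad
l_m=1\text{ or }r_m=n.
\]
They hold for a leaf, because at most one dot precedes the first arc, the dots
between consecutive arcs lie on one side, and the last step is an arc ending at
$1$ or $n$. Conversely, given such a chain, mark the remaining points of
$[l_m,r_m]$ as dots. Drawing these arcs and dots from the inside outwards obeys
the rules, and it produces the only leaf with the given arcs.
\end{proof}

The congruence $\rho(d)$ of \cite[Construction 2.2.3]{JO}, see also
\cite[Section 2]{KO}, is the kernel of a composite map with one stage for each
step of $d$. A stage acts on the first coordinate, which is generated by the
$a_i$ not yet used, and creates new coordinates. With $\tau$ a generator of an
infinite cyclic group, the rules are
\begin{align*}
\text{dot } s\colon\quad
 &a_s\mapsto(1,\tau), && a_i\mapsto(a_i,1)\quad(i\ne s);\\
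\text{arc }(l,r)\colon\quad
 &a_l\mapsto(1,p,\tau), && a_i\mapsto(a_i,p,1)\quad(i<l),\\
 &a_r\mapsto(1,q,1), && a_i\mapsto(a_i,q,1)\quad(i>r).
\end{align*}
The new first coordinate lies in the Chinese monoid on the unused generators,
with the generators on each side made to commute. For a leaf only one side
remains, so this monoid is free commutative. Reading off the coordinates of the
composite map, we can state the definition as follows.

\begin{df}\label{rho}
For a leaf $d$, a pair $(v,w)\in M\times M$ belongs to $\rho(d)$ if and only if
$\beta_{C(d)}(v)=\beta_{C(d)}(w)$ and $\deg_iv=\deg_iw$ for every $i$ that is
not the right end of an arc of $d$.
\end{df}

\begin{rem}
Two leaves consist of a single step, namely the arcs $(1,2)$ and $(n-1,n)$. In
\cite{JO} their congruences are also given by generators, and the agreement with
Definition~\ref{rho} can be seen directly. For $(1,2)$ the generating relations
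are $a_ia_j=a_ja_i$ and $a_ia_1a_j=a_ja_1a_i$ for $i,j\ge2$. They clearly hold
modulo $\rho(d)$. Together with (\ref{rel}), they let us move $a_1$ leftwards by
$a_ia_ja_1=a_ia_1a_j$ and $a_ia_1a_1=a_1a_ia_1$, and then sort the other
letters. This brings any word to the form
\[
a_1^\mu(a_{j_1}a_1)\cdots(a_{j_h}a_1)\,a_{j_{h+1}}\cdots a_{j_k},
\qquad 2\le j_1\le\cdots\le j_k .
\]
Such a word is determined by its image $p^\mu q^{k-h}$ in $B$ and its degrees in
the $a_i$ with $i\ne2$. So the relations generate $\rho(d)$. The arc $(n-1,n)$
is symmetric.
\end{rem}

\begin{nota}
Let $A=K[t_1,\ldots,t_n]$ be the commutative polynomial ring. For a chain $C$,
let $P_C$ be the kernel of the homomorphism of $K$-algebras
\[
\varphi_C\colon K[M]\to A[B^C],\qquad a_i\mapsto t_i\,\beta_C(a_i).
\]
\end{nota}

\begin{lem}\label{same}
For every leaf $d$ we have $\I_{\rho(d)}=P_{C(d)}$.
\end{lem}

\begin{proof}
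For any chain $C$, the map $\varphi_C$ sends $w\in M$ to
$t^{\deg w}\beta_C(w)$, which belongs to the standard $K$-basis of $A[B^C]$.
Therefore
\begin{equation}\label{span}
P_C=\operatorname{span}_K\{v-w\colon v,w\in M,\ \deg v=\deg w,\
\beta_C(v)=\beta_C(w)\}.
\end{equation}
It remains to see that $(v,w)\in\rho(d)$ implies $\deg_rv=\deg_rw$ for every
$(l,r)\in C(d)$. No $i\le l$ is the right end of an arc of $d$, so this follows
from (\ref{index}) by downward induction on $r$.
\end{proof}

\subsection{Chains as prime ideals of $K[M]$}\label{p22}

Fix a chain $C$ with arcs $(l_1,r_1)\prec\cdots\prec(l_m,r_m)$, where $m\ge0$.
Let $p_k,q_k$ be the generators of the $k$-th factor of $B^C$, and put
\[
e=(1-p_1q_1)\cdots(1-p_mq_m)\in A[B^C].
\]
This is a nonzero idempotent with $ep_k=q_ke=0$ for all $k$. The next lemma is a
standard computation with one-sided inverses, which goes back to Jacobson
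\cite{Ja}.

\begin{lem}\label{corner}
For every nonzero $x\in A[B^C]$ there are $b,b'\in B^C$ and $0\ne h\in A$ such
that $ebxb'e=he$.
\end{lem}

\begin{proof}
Write $x=\sum h_{\mu\nu}p^\mu q^\nu$, with multi-indices $\mu,\nu\in\N^m$ and
$h_{\mu\nu}\in A$. Among the pairs with $h_{\mu\nu}\ne0$, choose $(\mu,\nu)$
minimal in the componentwise order. We have $eq^\mu p^{\mu'}=0$ unless
$\mu'\le\mu$, and $q^{\nu'}p^\nu e=0$ unless $\nu'\le\nu$. Hence
$eq^\mu xp^\nu e=h_{\mu\nu}e$.
\end{proof}

\begin{thm}\label{prime}
For every chain $C$, the ideal $P_C$ is prime.
\end{thm}

\begin{proof}
By Lemma~\ref{corner}, the product of two nonzero ideals of $A[B^C]$ contains an
element $hh'e\neq0$. So $A[B^C]$ is prime.

We have $\beta_C(a_{l_k})=p_1\cdots p_k$ and $\beta_C(a_{r_k})=q_1\cdots q_k$.
For $k\ge2$ this gives $\beta_C(a_{r_{k-1}}a_{l_k})=p_k$ and
$\beta_C(a_{r_k}a_{l_{k-1}})=q_k$, so $\beta_C$ is surjective. Thus every
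$b\in B^C$ has a multiple $t^\lambda b$ in the algebra $S=\varphi_C(K[M])$. If
$x,y\in S$ and $xSy=0$, then cancelling $t^\lambda$ gives $xby=0$ for all $b$.
Hence $xA[B^C]y=0$, and so $x=0$ or $y=0$. Therefore $S\simeq K[M]/P_C$ is
prime.
\end{proof}

\begin{lem}\label{incl}
For chains $C$ and $C'$, we have $P_C\subseteq P_{C'}$ if and only if
$C'\subseteq C$.
\end{lem}

\begin{proof}
If $C'\subseteq C$, then $P_C\subseteq P_{C'}$ by (\ref{span}). For the
converse, attach to each arc $\alpha=(l,r)$ the element
\[
w_\alpha=a_{r-1}\,[a_r,a_l]\,a_{l+1}\in K[M].
\]
We compute its image in $K[B]$ under $\beta_{\alpha'}$, where $\alpha'=(l',r')$.
The commutator goes to $0$ unless $l\le l'$ and $r'\le r$, and in that case it
goes to $1-pq$. If moreover $l<l'$, then $a_{l+1}\mapsto p$ and $(1-pq)p=0$. If
$r'<r$, then $a_{r-1}\mapsto q$ and $q(1-pq)=0$. So
$\beta_{\alpha'}(w_\alpha)=0$ whenever $\alpha'\neq\alpha$. On the other hand,
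$\beta_\alpha(w_\alpha)$ equals $1-pq$ if $r>l+1$ and $pq-p^2q^2$ if $r=l+1$, so
it is nonzero.

Since $w_\alpha$ is a difference of two elements of $M$ with the same degrees,
it follows that $w_\alpha\in P_C$ exactly when $\alpha\notin C$. An arc
$\alpha\in C'\setminus C$ thus gives $w_\alpha\in P_C\setminus P_{C'}$.
\end{proof}

\subsection{Minimal prime ideals as maximal chains}\label{p23}

\begin{thm}\label{contains}
Every prime ideal $P$ of $K[M]$ contains $P_C$ for some maximal chain $C$.
\end{thm}

\begin{proof}
The nonzero central elements of the prime algebra $K[M]/P$ are regular.
Inverting them, we embed $K[M]/P$ in a prime ring $R$ whose center is a field
$F\supseteq K$. The images $x_i$ of the $a_i$ generate $R$ over $F$. Take $C$,
$\theta$ and $c_i$ from Theorem~\ref{form}, and define a homomorphism of
$K$-algebras $A[B^C]\to R$ by $t_i\mapsto c_i$ and $b\mapsto\theta(b)$. Its
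composition with $\varphi_C$ sends $a_i$ to $x_i$, so this composition has
kernel $P$. Hence $P_C\subseteq P$. By Lemma~\ref{incl}, the inclusion persists
when $C$ is enlarged to a maximal chain.
\end{proof}

We can now prove the theorem of Jaszu\'nska and Okni\'nski
\cite[Theorem 2.3.2]{JO}.

\begin{thm}\label{main}
The map $d\mapsto\I_{\rho(d)}$ is a bijection from the set of leaves of $D$ onto
the set of minimal prime ideals of $K[M]$. Equivalently, $C\mapsto P_C$ is a
bijection from the set of maximal chains onto that set.
\end{thm}

\begin{proof}
The two statements are equivalent by Lemmas~\ref{leaves} and~\ref{same}. The
ideals $P_C$ of the maximal chains are prime by Theorem~\ref{prime}. Distinct
maximal chains give incomparable ideals by Lemma~\ref{incl}. Every prime ideal
contains one of them by Theorem~\ref{contains}. So they are exactly the minimal
primes, each occurring once.
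\end{proof}

In particular, each minimal prime $P$ is spanned by differences of words of
equal length, and $K[M]/P\simeq K[M/\rho(d)]$ for its leaf $d$. If $d$ has $m$
arcs, the coordinates in Definition~\ref{rho} embed $M/\rho(d)$ in
$\N^{n-2m}\times(B\times\Z)^m$.

\section{Applications}\label{s3}

The three results below are due to Jaszu\'nska and Okni\'nski
\cite[Section 3]{JO}. We derive them from the maps $\varphi_C$.

\subsection{The radical of $K[M]$}

\begin{thm}
For every minimal prime $P$, the algebra $K[M]/P$ is semiprimitive. Hence the
Jacobson radical of $K[M]$ equals its prime radical.
\end{thm}

\begin{proof}
Let $P=P_C$ with $C$ maximal, and so nonempty, and put $S=\varphi_C(K[M])$. By
the proof of Theorem~\ref{prime}, $S$ contains a monomial multiple of every
$b\in B^C$. In particular it contains elements $t^\lambda q_k$ and
$t^{\lambda'}p_k$, necessarily with $\lambda,\lambda'\ne0$. Their commutator is
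$t^{\lambda+\lambda'}(1-p_kq_k)$, so $t^\kappa e\in S$ for some $\kappa\ne0$. By
Lemma~\ref{corner}, every nonzero ideal of $S$ therefore contains an element
$he$, where $h\in A$ is nonzero and has no constant term.

If such an element lay in the Jacobson radical of $S$, we would have $(1-he)y=1$
for some $y\in S$, and so $(1-h)ey=e$. Comparing the coefficients of the
identity of $B^C$ would make $1-h$ invertible in $A$, which is impossible. Thus
$S$ is semiprimitive. Consequently, the Jacobson radical of $K[M]$ lies in every
minimal prime.
\end{proof}

\subsection{Counting the minimal primes}

\begin{thm}
The algebra $K[M]$ has $T_n$ minimal primes, where $T_0=T_1=T_2=1$ and
$T_{k+1}=T_k+T_{k-1}+T_{k-2}$ for $k\ge2$.
\end{thm}

\begin{proof}
We count as in \cite{JO}. Let $U_k$ be the number of maximal chains on $k$
points, so that $U_0=U_1=U_2=1$. For $k\ge2$, a maximal chain consists of an arc
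ending at $1$ or $k$ and a maximal chain on the points strictly inside that arc.
Hence $U_k=U_{k-2}+2\sum_{i=0}^{k-3}U_i$. This gives
$U_{k+1}-U_k=U_{k-1}+U_{k-2}$, so $U_n=T_n$.
\end{proof}

\subsection{An embedding of $M$}

Here, and only here, we use the canonical form of Cassaigne, Espie, Krob,
Novelli and Hivert \cite{CEKNH}. It says that every $w\in M$ can be written as
$w=b_1\cdots b_n$, where
$b_j=(a_ja_1)^{k_{j1}}\cdots(a_ja_{j-1})^{k_{j,j-1}}a_j^{k_{jj}}$ and all
$k_{ji}\in\N$. As in \cite{IM}, we recover these exponents from linear
equations.

\begin{thm}
The natural map $M\to\prod_dM/\rho(d)$, where $d$ runs over the leaves of $D$,
is injective. Hence $M$ embeds in a finite product of copies of $B$ and $\Z$.
\end{thm}

\begin{proof}
Every arc lies in a maximal chain, so the image of $w$ determines $\deg w$ and
all $\beta_\alpha(w)$. The map $\beta_{(l,r)}$ sends $b_j$ to a power of $p$ for
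$j<r$ and to a power of $q$ for $j\ge r$. So $\beta_{(l,r)}(w)=p^\mu q^\nu$ with
\[
\mu=\sum_{i\le l}\deg_iw-\sum_{i\le l,\ j\ge r}k_{ji}.
\]
These equations determine all $k_{rl}$ with $l<r$, by downward induction on
$r-l$. The degrees then determine the $k_{jj}$, and hence $w$.
\end{proof}

\end{document}
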